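# Heavy-Light Fermion Clusters of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ heavy fermions and one light particle with finite-range interactions in three dimensions. We prove that the light particle binds only finitely many fermions at every mass ratio $M/m$, including at unitarity and in the Efimov regime. For a smooth two-body well, the largest cluster holds $C_v(M/m)^{3/2}+O((M/m)^{5/4})$ fermions, with an explicit constant $C_v$. For the unitary Pöschl-Teller and Gaussian potentials, the mass ratio at which the $N$-fermion cluster collapses is therefore asymptotic to $2.74\,N^{2/3}$ and $2.70\,N^{2/3}$. The decrease of the thresholds found for $N=2,3,4$ must reverse.

---

In mixtures of fermionic atoms with unequal masses [1], a light particle can hold together heavy particles that the Pauli principle would otherwise keep apart. For zero-range interactions, $N$ heavy fermions and one light particle ($N$H1L) show an Efimov effect above $M/m=13.607$, $13.384$ and $13.279$ for $N=2,3,4$ [2–4]. Whether this sequence continues is listed as an open question in Ref. [5]. Stability for all $N$ has been proved by Moser and Seiringer for $M/m\lesssim2.8$ [6]. Goto has proved it for any numbers of both species at equal masses [7].

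Below the Efimov thresholds there can also be non-universal resonances [8]. Gandolfi and Carlson [9] found by Quantum Monte Carlo that, for simple unitary potentials, 4H1L collapses to the range of the force at a lower mass ratio than 3H1L, and 3H1L at a lower one than 2H1L. Blume and Daily [10] independently located the 2H1L and 3H1L resonances of a Gaussian potential.

The behavior of large clusters remained unclear. Calculations for $N=9$ and $10$ in Ref. [9] indicated that larger clusters collapse later, although its authors expected infinitely many fermions to bind at some finite mass ratio. In Ref. [10] it was considered likely that the thresholds keep falling with $N$. The large-$N$ laws known to us are mean-field results for contact interactions in one and two dimensions, with thresholds $\pi^2N^3/36$ and $1.074N^2$ [11,12].

Here we determine the large-$N$ behavior rigorously for the Hamiltonians of Ref. [9]. There is no mass ratio at which infinitely many fermions bind, and all sufficiently large clusters collapse after 4H1L. For two-body forces we also obtain the exact leading growth of the thresholds.

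***Model Hamiltonian:*** Let $\alpha=M/m$ and $\lambda=1+\alpha$. Lengths are measured in units of the interaction range $r_0$, and energies in units of $\hbar^2/2Mr_0^2$. With the light particle at $x_0$, the heavy ones at $x_j$, and $y_j=x_j-x_0$,

$$
H_N=-\alpha\Delta_0-\sum_{j=1}^N\Delta_j+\lambda\sum_j v(y_j)+\lambda\sum_{j<k}w(y_j,y_k). \tag{1}
$$

Wave functions are antisymmetric in $x_1,\dots,x_N$. The relative two-body Hamiltonian is $\lambda(-\Delta+v)$, so a potential $v$ tuned to unitarity stays there for all $\alpha$. We use two assumptions.

**(A)** For some constant $K$, $|v(y)|\le Ke^{-|y|}$ and $0\le w(y,y')=w(y',y)\le Ke^{-|y|-|y'|}$.

**(B)** $w=0$, and $v$ is central and $C^2$ with bounded first and second derivatives. Its minimum is negative and is attained only at $y=0$.

The potentials of Ref. [9] are $v=-2\cosh^{-2}|y|$ and $v=-2v_ge^{-y^2/2}$ with $v_g\approx0.671$. Both satisfy (A) and (B). Assumption (A) also allows the repulsive three-body force used there.

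Let $E_N$ be the bottom of the spectrum of $H_N$. Sending a fermion to infinity shows that $E_N\le E_{N-1}\le\dots\le E_0=0$. Heavy particles do not interact in the absence of the light one, so by the HVZ theorem [13] the breakup threshold is $E_{N-1}$. We call $N$H1L *bound* if $E_N<E_{N-1}$. Its physical binding energy then diverges as $r_0^{-2}$ when $r_0\to0$, which is the collapse studied in Ref. [9].

The corresponding problem for atoms was solved by Ruskai and Sigal [14], who showed that a nucleus binds finitely many electrons. Lieb, Sigal, Simon and Thirring [15] found the asymptotic number. We follow their strategy of dividing configuration space and removing a distant particle. Their proofs rely on Coulomb repulsion, which is absent here. Hardy inequalities have been used for short-range systems, for example in Ref. [16], with hypotheses on the spectra of the subsystems. We make no such hypotheses, since here any subsystem may be bound or resonant.

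***Methods:*** The main difficulty is to exclude an unlimited sequence of halos, each larger and more weakly bound than the last. Lemma 1 does this when the light particle is confined. Lemma 2 controls its recoil, and Lemma 3 combines the two into a criterion for the absence of binding.

It suffices to consider Lipschitz states $\Phi$ of compact support. We write

$$
\langle F\rangle=\langle\Phi,F\Phi\rangle,\qquad Q[\Phi]=\langle H_N-E_{N-1}\rangle,\qquad D=\max_{1\le j,k\le N}|x_j-x_k| .
$$

The statement "$Q\ge F$ on a set" means that $Q[\Phi]\ge\langle F\rangle$ for every state supported in that set. The positive constants $c$ and $C$ may change from line to line, but never depend on $N$ or $\alpha$. By (A), the interaction terms that involve a fermion with $|y_j|\ge t$ have total magnitude at most

$$
\tau(t)=K\lambda N^2e^{-t}.
$$

We need two standard tools. The first is the IMS localization formula [17]. For real Lipschitz functions with $\sum_kF_k^2=1$,

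$$
Q[\Phi]=\sum_kQ[F_k\Phi]-\sum_k\langle\mathcal G(F_k)\rangle,\qquad 
\mathcal G(F)=\alpha|\nabla_0F|^2+\sum_{j\ge1}|\nabla_jF|^2. \tag{2}
$$

We call $\sum_k\mathcal G(F_k)$ the cost of the partition. The sum may be replaced by an integral.

Let $\zeta(t)=\cos(\pi t/2)$ for $|t|\le1$, and zero otherwise. For a symmetric $\mathbb R^3$-valued function $X$ of the coordinates, the family $F_z=d^{-3/2}\prod_\mu\zeta((X^\mu-z^\mu)/d)$, $z\in\mathbb R^3$, confines $X$ to $|X^\mu-z^\mu|\le d$. Its cost is

$$
\frac{\pi^2}{4d^2}\sum_{\mu=1}^3\mathcal G(X^\mu). \tag{3}
$$

In particular, take $X$ to be the heavy center of mass and $d=\rho$. A state supported in $D\le\rho$ then splits into pieces whose heavy particles lie in a fixed ball of radius $3\rho$, at a cost $C/(N\rho^2)$.

The second tool is the Berezin–Li–Yau bound [18]. If a one-body operator $0\le\gamma\le\beta$ is supported in a ball of radius $\rho$, its momentum density is at most $C\beta\rho^3$. Hence

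$$
\operatorname{tr}(-\Delta\gamma)\ge c\,\beta^{-2/3}(\operatorname{tr}\gamma)^{5/3}\rho^{-2}. \tag{4}
$$

**Lemma 1.** *There is an absolute constant $\Lambda>1$ with the following property. Let $z\in\mathbb R^3$, $a>0$ and $r_*=\max_{j\ge1}|x_j-z|$. On the set where $|x_0-z|\le a/2$ and $r_*\ge\Lambda a$,*

$$
Q\ge\frac1{288\,r_*^2}-2\tau(a/2).
$$

*Proof.* The idea is to remove the outermost fermion of each angular-momentum channel. Put $z=0$ and $r_j=|x_j|$, and expand $\Phi$ in spherical harmonics of every heavy coordinate. The kinetic energy is diagonal in the channel labels $(\ell_j,m_j)$. By antisymmetry, a component $\varphi(x_0;r_1,\dots,r_N)$ vanishes at $r_j=r_k$ whenever $j$ and $k$ are in the same channel.

For given labels and radii, let $I$ be the set of particles that are outermost in their own channel. Define

$$
L_j=\max\{0,\ln(r_j/a)\},\quad \theta_j=r_jL_j^3,\quad S=\sum_{j\in I}\theta_j^2,\quad A_j=\mathbf 1_{j\in I}\,\frac{\theta_j}{\sqrt S}.
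$$

The particle at radius $r_*$ belongs to $I$, so $S>0$ and $\sum_jA_j^2=1$.

The set $I$ changes only on surfaces where $\varphi$ vanishes. Thus $A_j\varphi$ is Lipschitz, and the jumps of $A_j$ cost no kinetic energy. Away from these surfaces, for $j,k\in I$,

$$
\partial_{r_k}A_j=\frac{\theta_k'}{\sqrt S}(\delta_{jk}-A_jA_k),\qquad \theta_k'=L_k^3+3L_k^2 .
$$

The localization formula for the kinetic energy therefore holds with cost $S^{-1}\sum_{j\in I}\theta_j'^2(1-A_j^2)$.

Let $U$ be the potential energy with all terms involving a particle at $r_j>a$ deleted. It differs from the full potential by at most $\tau(a/2)$. The operators $A_j$ do not depend on the labels of particles with $r_k\le a$, so they commute with $U$.

On the support of $A_j\Phi$ we have $r_j>a$, so $U$ is within $\tau(a/2)$ of the potential energy of the remaining particles. Also, $A_j\Phi$ is antisymmetric in the remaining heavy coordinates. The remaining system thus has energy at least $E_{N-1}-\tau(a/2)$. For particle $j$ we use Hardy's inequality in its channel, $-\Delta_j\ge\nu_j^2/r_j^2$ with $\nu_j=\ell_j+\frac12$. This gives

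$$
Q[\Phi]\ge\Big\langle\frac{\mathcal B}{S}-2\tau(a/2)\Big\rangle,\qquad 
\mathcal B=\sum_{j\in I}\big[\nu_j^2L_j^6-\theta_j'^2(1-A_j^2)\big]. \tag{5}
$$

At most one $k\in I$ has $\ell_k=0$. Since $r_j,r_k\le r_*$, we have $L_k^6r_j^2\le S$, and so

$$
L_k^6(1-A_k^2)=\sum_{j\in I\setminus\{k\}}L_j^6\,\frac{L_k^6r_j^2}{S}\le\sum_{j\in I\setminus\{k\}}L_j^6 .
$$

Moreover $\theta_j'^2\le\frac{17}{16}L_j^6+153L_j^4$, and $\nu_j^2-\frac{17}{8}\ge\frac{1}{18}\nu_j^2$ when $\ell_j\ge1$. It follows that

$$
\mathcal B\ge\sum_{j\in I}\Big[\frac{\nu_j^2}{18}L_j^6-153L_j^4\Big]\ge\sum_{j\in I}\Big[\frac{\nu_j^2}{36}L_j^6-\frac{C}{\nu_j^{4}}\Big],
$$

with $C$ absolute.

Each channel occurs at most once in $I$, and $\sum_\ell(2\ell+1)(\ell+\frac12)^{-4}$ converges. Hence $\mathcal B\ge\frac1{144}\sum_IL_j^6-C$. Since $\sum_IL_j^6\ge\ln^6\Lambda$, a large $\Lambda$ gives $\mathcal B\ge\frac1{288}\sum_IL_j^6$. The lemma follows from (5) and $S\le r_*^2\sum_IL_j^6$. ∎

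Confining $x_0$ directly would cost about $\alpha/a^2$, far more than Lemma 1 gains. We instead confine a collective coordinate that stays near the light particle but has a mass of order $N$.

For $R>0$ and $0<\kappa\le\frac14$, set

$$
a=\frac{R}{2\Lambda},\qquad s=\frac{\kappa a}{14},\qquad n=\sum_j\eta(|y_j|/s), \tag{6}
$$

where $\eta(t)=\min\{1,\max\{0,2-|t|\}\}$. Thus $n$ is a smoothed count of the fermions near the light particle. Let $\sigma=1/9216$.

**Lemma 2.** *On the set where $D\ge R$ and $n\ge\kappa N$,*

$$
Q\ge\frac{8\sigma}{D^2}-\frac{3\pi^2}{Ns^2}-2\tau(s).
$$

*Proof.* For each Cartesian direction define

$$
n_\mu(t)=\sum_j\eta\Big(\frac{x_j^\mu-t}{s}\Big),\qquad 
X^\mu=x_0^\mu-\int_{-\infty}^{x_0^\mu}\min\Big\{1,\frac{n_\mu(t)}{\kappa N}\Big\}\,dt .
$$

From $\int\eta=3$ and $\int|\eta'|=2$ we obtain $|X^\mu-x_0^\mu|\le3s/\kappa$ and $|\nabla_jX^\mu|\le2/(\kappa N)$ for $j\ge1$. On the stated set $n_\mu(x_0^\mu)\ge n\ge\kappa N$, so $\nabla_0X^\mu=0$. Therefore $\mathcal G(X^\mu)\le4/(\kappa^2N)$, whatever the value of $\alpha$.

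Apply (3) with $d=s/\kappa$. The cost is at most $3\pi^2/(Ns^2)$. Each piece has $|x_0-z|\le4\sqrt3\,s/\kappa\le a/2$ and $r_*\ge D/2\ge\Lambda a$, so Lemma 1 applies. Some fermion lies within $2s$ of $x_0$, so $r_*\le D+2s+a/2\le2D$. Finally, $\tau(a/2)\le\tau(s)$. ∎

Fix $b>1$ by $\pi^2/(2\ln^2b)=\sigma$.

**Lemma 3.** *There is a constant $C_0$, depending only on $K$, with the following property. Let $0<\kappa\le\frac14$ and $\kappa^2N\ge C_0$, and put*

$$
R_0=\frac{C_0}{\kappa}\ln(2\lambda N),\qquad \Omega=\frac{C_0\,\lambda\ln^2(\lambda/\kappa)}{(\kappa s)^2}.
$$

*Suppose that*

*(I) for every $R\ge R_0$, $Q\ge2\Omega$ on the set where $R\le D\le b^2R$ and $n\le2\kappa N$;*

*(II) $Q\ge1$ on the set where $D\le bR_0$.*

*Then*

$$
H_N-E_{N-1}\ge\frac{4\sigma}{\max(D,R_0)^2}. \tag{7}
$$

*Proof.* Consider first a shell $R\le D\le b^2R$ with $R\ge R_0$. By (6), $R=28\Lambda s/\kappa$. For large $C_0$, the conditions on $\kappa^2N$ and $R_0$ give

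$$
s\ge1,\qquad \frac{3\pi^2}{Ns^2}\le\frac{\sigma}{(b^2R)^2},\qquad 2\tau(s)\le\frac{\sigma}{(b^2R)^2}. \tag{8}
$$

The last inequality uses $R^2\tau(s)\le C\lambda N^3s^2e^{-s}$. By Lemma 2, $Q\ge6\sigma/D^2$ on the part of the shell where $n\ge\kappa N$.

Let $t=\eta(n/\kappa N)$ and $\vartheta=\frac\pi2t^P$ with $P\ge1$. Then $\cos\vartheta$ is supported in $n\ge\kappa N$, and $\sin\vartheta$ in $n\le2\kappa N$. We have $\mathcal G(t)\le\lambda/(\kappa s)^2$, $t^{2P-2}\le4t^{2P}+4^{1-P}$ and $t^P\le\sin\vartheta$. The cost of this two-element partition is therefore

$$
\mathcal G(\vartheta)\le\frac{\pi^2P^2\lambda}{(\kappa s)^2}\big(\sin^2\vartheta+4^{-P}\big).
$$

Take $P$ to be a large absolute multiple of $\ln(\lambda/\kappa)$, and enlarge $C_0$ if necessary. The cost is then at most $\Omega\sin^2\vartheta+\sigma/D^2$. Since $\Omega\ge6\sigma/D^2$, condition (I) gives $Q\ge5\sigma/D^2$ on the whole shell.

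It remains to join the shells. Let $\xi=\max\{0,\log_b(D/R_0)\}$ and use the partition $\zeta(\xi-k)$, $k=0,1,\dots$. The first piece lies in $D\le bR_0$, and each of the others lies in a shell. As $\mathcal G(D)=2$ almost everywhere, the cost is $\sigma/D^2$ for $D>R_0$ and zero for $D<R_0$. Together with (II), this proves (7). ∎

***Results:*** Our first result holds at every mass ratio and scattering length.

**Theorem 1.** *Assume (A). There is a constant $C_1$, depending only on $K$, such that for every $\alpha>0$ the $N$H1L cluster is unbound whenever*

$$
N\ge N_1(\lambda)=C_1\lambda^{3/2}\ln^3(2\lambda).
$$

*For these $N$ there is also no normalizable internal state at the threshold energy $E_{N-1}$.*

*Proof.* Since $D$ is translation invariant, (7) also holds with the center-of-mass motion removed, and it then implies both claims. We verify the hypotheses of Lemma 3 with $\kappa=\frac14$.

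For (II), confine the heavy particles to a ball of radius $3bR_0$. Their one-body density matrix has trace $N$ and is at most $1$. Using (4), $w\ge0$ and $E_{N-1}\le0$, we get

$$
Q\ge\frac{cN^{5/3}}{\ln^2(2\lambda N)}-K\lambda N-C .
$$

This exceeds $1$ for $N\ge N_1$ if $C_1$ is large.

For (I), confine the heavy particles to a ball of radius $3b^2R$ and normalize $\Phi$. Put $\omega_j=1-\eta(|y_j|/s)$ and $Z=\sum_j\omega_j^2$. Since $n\le N/2$, the Cauchy–Schwarz inequality gives $Z\ge N/4$. The partition $F_j=\omega_j/\sqrt Z$ costs at most $Z^{-1}\sum_j\mathcal G(\omega_j)\le4\lambda/s^2$.

The function $F_j\Phi$ is supported in $|y_j|\ge s$ and is antisymmetric in the other heavy coordinates. Hence

$$
Q[\Phi]\ge\sum_j\|\nabla_j(\omega_j\Xi)\|^2-\frac{4\lambda}{s^2}-\tau(s),\qquad \Xi=\Phi/\sqrt Z .
$$

The sum equals $\operatorname{tr}(-\Delta\gamma)$ for $\gamma=\int\omega\,\gamma_{x_0}\,\omega\;dx_0$. Here $\omega$ is multiplication by $1-\eta(|x-x_0|/s)$, and $\gamma_{x_0}$ is the one-body density matrix of $\Xi(x_0;\cdot)$.

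We have $\operatorname{tr}\gamma=1$. Because $\Xi$ is antisymmetric, $\gamma\le\|\Xi\|^2\le4/N$. By (4) and (8), and including the cost of confinement,

$$
Q\ge\frac{cN^{2/3}-C\lambda}{R^2}.
$$

Since $\Omega\le C\lambda\ln^2(2\lambda)/R^2$, condition (I) holds for $N\ge N_1$ if $C_1$ is large. ∎

The number $N_{\max}(\alpha)$ of fermions in the largest bound cluster is therefore finite. For two-body forces we can determine it asymptotically. With $v_-=\max(0,-v)$, define

$$
C_v=\frac1{6\pi^2}\int v_-^{3/2}\,d^3y .
$$

**Theorem 2.** *Assume (A) and (B).*

*(a) As $\alpha\to\infty$,*

$$
N_{\max}=C_v\,\alpha^{3/2}+O(\alpha^{5/4}),\qquad 
E_{N_{\max}}=-\frac{\alpha^{5/2}}{15\pi^2}\int v_-^{5/2}\,d^3y+O(\alpha^2).
$$

*(b) For every $0<\epsilon<1$ there is an $N_\epsilon$ such that $N$H1L is bound whenever $N_\epsilon\le N\le(1-\epsilon)C_v\alpha^{3/2}$.*

*Proof of (a).* Let $h(p,q)=p^2+\lambda v(q)$, and give phase space the measure $dp\,dq/(2\pi)^3$. The region $h<0$ has volume $N_{\rm cl}=C_v\lambda^{3/2}$. The integral of $h$ over it is $E_{\rm cl}=-\lambda^{5/2}(15\pi^2)^{-1}\int v_-^{5/2}$. For $N\le N_{\rm cl}$, choose $u\le0$ so that $\mathcal O_N=\{h<\lambda u\}$ has volume $N$, and let $e(N)=\int_{\mathcal O_N}h$.

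We use coherent states [18] built from a real, even, smooth packet of radius $\lambda^{-1/4}$. Its kinetic energy is $C\lambda^{1/2}$, and smearing with it changes $\lambda v$ by at most $C\lambda^{1/2}$.

For a normalized state, drop the kinetic energy of the light particle and fix $x_0$. Let $f(p,q)$ be the occupation of the coherent state with momentum $p$ and center $x_0+q$. We obtain

$$
\langle H_N\rangle\ge\int hf-CN\lambda^{1/2},\qquad 0\le f\le1,\qquad\int f=N . \tag{9}
$$

This holds for each normalized section at fixed $x_0$, and hence also after averaging over $x_0$.

For an upper bound, put the light particle in an even packet of radius $N^{-1/4}$. This costs $C\lambda N^{1/2}$ in kinetic energy and changes $v$ by at most $CN^{-1/2}$. The integral of the coherent-state projectors over $\mathcal O_N$ lies between $0$ and $1$ and has trace $N$, so it is an admissible fermionic density matrix. Thus

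$$
E_N\le e(N)+CN\lambda^{1/2}+C\lambda N^{1/2}\qquad(N\le N_{\rm cl}). \tag{10}
$$

By monotonicity in $N$,

$$
E_N\le E_{\rm cl}+C\lambda^2\qquad(N\ge\lfloor N_{\rm cl}\rfloor). \tag{11}
$$

We now use the identity

$$
\int hf-E_{\rm cl}=\int|h|\,|f-\mathbf 1_{h<0}| .
$$

The layer $-\lambda^{3/4}<h<0$ has volume at most $C\lambda^{5/4}$. The part of the layer $0\le h<\lambda^{3/4}$ that lies over a ball of radius $\rho$ has volume at most $C(\lambda^{5/4}+\lambda^{9/8}\rho^3)$. Therefore

$$
\int hf-E_{\rm cl}\ge\lambda^{3/4}\big(N_{\rm cl}-N-C\lambda^{5/4}\big), \tag{12}
$$

and, if $f$ is supported over such a ball,

$$
\int hf-E_{\rm cl}\ge\lambda^{3/4}\big(N-N_{\rm cl}-C\lambda^{5/4}-C\lambda^{9/8}\rho^3\big). \tag{13}
$$

Let $C_2$ be large. If $N\le N_{\rm cl}-C_2\lambda^{5/4}$, then (9), (11) and (12) give $E_N>E_{\lfloor N_{\rm cl}\rfloor}$. Some larger cluster is therefore bound, which proves the lower bound on $N_{\max}$.

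For the upper bound, Theorem 1 leaves only the range $N_{\rm cl}+C_2\lambda^{5/4}\le N\le N_1(\lambda)$. We apply Lemma 3 with $\kappa=c/\ln^3(2\lambda)$, where $c$ is so small that $2\kappa N_1K\lambda\le|E_{\rm cl}|/2$. Then $\kappa^2N\to\infty$, $R_0=O(\ln^4\lambda)$ and $\Omega=O(\lambda\ln^8\lambda)$.

On the set in (I), at most $2\kappa N$ fermions are within $s$ of the light particle. The potential energy is thus at least $-|E_{\rm cl}|/2-\tau(s)$. By (11), $Q\ge|E_{\rm cl}|/2-C\lambda^2$, which exceeds $2\Omega$ for large $\lambda$.

For (II), confine the heavy particles to a ball of radius $3bR_0$. Apply (9) and (13) at each fixed $x_0$, with $\rho=3bR_0+1$. Using (11), we find for large $\lambda$ and $C_2$ that

$$
Q\ge\lambda^{3/4}(N-N_{\rm cl})-CN\lambda^{1/2}-C\lambda^2\ge\tfrac12\lambda^{3/4}(N-N_{\rm cl})-C\lambda^2\ge1 .
$$

No cluster in this range is bound. The formula for $E_{N_{\max}}=\inf_NE_N$ now follows from (9) and (11). ∎

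*Proof of (b).* Suppose instead that $E_{N+1}=E_N$ along a sequence with $N\to\infty$ and $N\le(1-\epsilon)N_{\rm cl}$. Then $\lambda\to\infty$. Passing to a subsequence, we may assume $u\to u_0\in[v(0),0)$. We will locate the center of the cluster at small cost, and then add a fermion at negative energy.

Call a sequence of normalized states *low* if $\langle H_N\rangle\le e(N)+o(N\lambda)$. For every low sequence, the distribution of $y_1$ converges weakly to the same even, compactly supported measure. There are two cases.

- If $u_0=v(0)$, then $\langle v(y_1)\rangle\le u+o(1)$. By (B), the limit is the point mass at the origin.
- If $u_0>v(0)$, then $N$ is of order $\lambda^{3/2}$, and (9) gives $\int|h-\lambda u|\,|f-\mathbf 1_{\mathcal O_N}|=o(N\lambda)$. For small $t$, the layer $|h-\lambda u|<t\lambda$ has volume $O(tN)$. Hence $\int|f-\mathbf 1_{\mathcal O_N}|=o(N)$, and the limit has density proportional to $\max(0,u_0-v)^{3/2}$.

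Choose $\varrho$ larger than the radius of the support of this limit, and let $\psi(t)$ be $t$ truncated to $[-\varrho,\varrho]$. Set

$$
Y^\mu=\frac1N\sum_j\psi(y_j^\mu),\qquad X=x_0+Y .
$$

Every low sequence has $\langle Y^\mu\rangle\to0$.

Take normalized states $\Phi$ with energy at most $E_N+1$. They are low by (10). We claim that $\langle|Y|\rangle\to0$. Otherwise, along a subsequence and for some $t>0$, an event $\pm Y^\mu\ge2t$ has probability bounded away from zero. Since $\mathcal G(Y^\mu)\le\lambda$, we can split off a piece supported in $\pm Y^\mu\ge t$, with norm bounded away from zero, at a cost $O(\lambda)$. The other piece has energy at least $E_N$ per unit norm. The normalized first piece therefore has energy at most $E_N+O(\lambda)$. It is low, but has $|\langle Y^\mu\rangle|\ge t$, a contradiction.

The derivative $\partial X^\mu/\partial x_0^\mu$ is the fraction of fermions with $|y_j^\mu|>\varrho$. Its expectation tends to zero, so $\langle\mathcal G(X^\mu)\rangle=o(\lambda)$. By (3), for any fixed $d$ we can split $\Phi$ into pieces $\Phi_z$ at a total cost $o(\lambda)$. Each piece has $|x_0-z|\le\sqrt3\,d+|Y|$.

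Let $g_1,\dots,g_J$ be the eigenfunctions of $-\Delta+\lambda v(x-z)$ with eigenvalue below $-\delta\lambda$. Weyl's law [13] gives

$$
J\ge(1-o(1))\frac{\lambda^{3/2}}{6\pi^2}\int(v+\delta)_-^{3/2}\,d^3y .
$$

We can thus fix $\delta>0$ so that $J\ge(1-\epsilon/2)N_{\rm cl}$ for large $\lambda$.

Let $c_i^\dagger=c^\dagger(g_i)$ be the creation operators, and let $\mathcal M=\sum_ic_ic_i^\dagger$ count the empty orbitals. On $N$-fermion states, $\mathcal M\ge J-N\ge\epsilon J/2$. The operators $W_i=c_i^\dagger\mathcal M^{-1/2}$ add a fermion and satisfy $\sum_iW_i^\dagger W_i=1$.

Write $H=H^z+V$, where $H^z$ has the well centered at $z$ instead of $x_0$. The remainder $V$ is the sum over fermions of $\beta(x)=\lambda[v(x-x_0)-v(x-z)]$, and $\|\beta\|\le C\lambda|x_0-z|$. Since $H^z$ commutes with $\mathcal M$,

$$
\sum_iW_i^\dagger H^zW_i\le H^z-\delta\lambda .
$$

At fixed $x_0$,

$$
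\sum_iW_i^\dagger VW_i=\mathcal M^{1/2}V\mathcal M^{-1/2}+\mathcal M^{-1/2}\sum_ic_i\,c^\dagger(\beta g_i)\,\mathcal M^{-1/2}.
$$

The last term has norm at most $J\|\beta\|/(J-N)\le2\|\beta\|/\epsilon$.

The operator $V$ changes $\mathcal M$ by $0$ or $\pm1$, and the parts $V_\pm$ that change it have norm at most $N\|\beta\|$. The first term thus differs from $V$ by $\sum_\pm V_\pm(\sqrt{1\pm1/\mathcal M}-1)$, which has norm at most $4\|\beta\|/\epsilon$.

Use the $W_i\Phi_z$ as trial states, sum over $i$ and integrate over $z$. The result is

$$
E_{N+1}\le E_N-\delta\lambda+\frac{C\lambda}{\epsilon}\big(d+\langle|Y|\rangle\big)+o(\lambda).
$$

For small enough $d$, the right side is eventually below $E_N$. This contradiction proves (b). ∎

At unitarity the finitely many clusters with $2\le N<N_\epsilon$ also bind for large $\alpha$. Let $\mathcal E(g)$ be the bottom of the spectrum of $-\Delta+gv$. At fixed $N$, $E_N/\lambda\to\mathcal E(N)$ as $\alpha\to\infty$. The upper bound follows by placing the heavy particles in a small ball. The lower bound follows by dropping their kinetic energy and sharing $-\alpha\Delta_0$ equally among the $N$ wells. The function $\mathcal E$ is concave, vanishes at $0$, and is negative for $g>1$ at unitarity. Hence $\mathcal E(N)<\mathcal E(N-1)$ for $N\ge2$.

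We can now state the result in terms of thresholds. Let $\alpha_N^-$ be the infimum of the mass ratios at which $N$H1L is bound, and $\alpha_N^+$ the supremum of those at which it is unbound.

**Corollary.** *Under (A), $\alpha_N^-\to\infty$ as $N\to\infty$. Under (A) and (B),*

$$
\alpha_N^\pm=(1+o(1))\,(N/C_v)^{2/3}. \tag{14}
$$

*Proof.* The first claim follows from Theorem 1. Theorem 2(a) then gives the lower bound on $\alpha_N^-$, and Theorem 2(b) gives the upper bound on $\alpha_N^+\ge\alpha_N^-$. ∎

For the potentials of Ref. [9], the first collapse is thus attained at a finite $N$, and all but finitely many clusters collapse strictly after 4H1L. The constants are given in Table I. The Pöschl-Teller entry uses $\int_0^\infty r^2\cosh^{-3}r\,dr=\pi(\pi^2-8)/16$.

| Potential | $C_v$ | $\lim_{N\to\infty}\alpha_N^\pm/N^{2/3}$ |
|---|---|---|
| Pöschl-Teller | $\sqrt2\,(\pi^2-8)/12\approx0.220$ | $2.74$ |
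| Gaussian | $(8\pi v_g/3)^{3/2}/(6\pi^2)\approx0.225$ | $2.70$ |

*Table I. Asymptotic constants for the two unitary potentials.*

***Future Possibilities:*** The constant $C_1$ in our proof is very large. The theorems therefore do not show that 4H1L is the very first cluster to collapse, and for moderate $N$ the evidence remains numerical [9]. A version of Lemma 1 with good constants could bring the remaining cases within reach of calculation.

It would also be interesting to sharpen the remainder in Theorem 2 until shell closures become visible, and to find the law that replaces (14) when a repulsive three-body force is present. Theorem 1 already shows that the thresholds diverge in that case.

**References**

[1] E. Wille et al., Phys. Rev. Lett. **100**, 053201 (2008); M. Taglieber et al., Phys. Rev. Lett. **100**, 010401 (2008).

[2] V. Efimov, Nucl. Phys. A **210**, 157 (1973).

[3] Y. Castin, C. Mora, and L. Pricoupenko, Phys. Rev. Lett. **105**, 223201 (2010).

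[4] B. Bazak and D. S. Petrov, Phys. Rev. Lett. **118**, 083002 (2017).

[5] Y. Castin, arXiv:2410.20866, Sec. 3.3.

[6] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[7] Y. Goto, arXiv:2612.22150.

[8] Y. Nishida, D. T. Son, and S. Tan, Phys. Rev. Lett. **100**, 090405 (2008).

[9] S. Gandolfi and J. Carlson, arXiv:1006.5186.

[10] D. Blume and K. M. Daily, Phys. Rev. Lett. **105**, 170403 (2010), arXiv:1006.5002; see also arXiv:1009.5703.

[11] A. Tononi, J. Givois, and D. S. Petrov, Phys. Rev. A **106**, L011302 (2022).

[12] J. Givois, A. Tononi, and D. S. Petrov, arXiv:2310.11330.

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Secs. XIII.5 and XIII.15.

[14] M. B. Ruskai, Commun. Math. Phys. **85**, 325 (1982); I. M. Sigal, Commun. Math. Phys. **85**, 309 (1982).

[15] E. H. Lieb, I. M. Sigal, B. Simon, and W. Thirring, Commun. Math. Phys. **116**, 635 (1988).

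[16] S. Barth, A. Bitter, and S. Vugalter, arXiv:1910.04139.

[17] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[18] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Chap. 12.
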